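\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[A short proof of the small obstacle limit]{A short proof of the small obstacle limit for two-dimensional viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar viscous incompressible flow past an obstacle which contracts to a point, while
the initial vorticity $\omega_0$ and the initial circulation $\gamma$ are held fixed. Iftimie, Lopes Filho and
Nussenzveig Lopes proved that, for small $\gamma$, the limit solves the Navier-Stokes equations in the whole
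plane with initial vorticity $\omega_0+\gamma\delta$. We give a short proof of their theorem, with convergence of
the whole family, locally in $L^2$ up to the initial time. The proof combines an energy estimate around a
truncated Lamb-Oseen vortex with Hardy's inequality in the time variable. It needs no $L^p$--$L^q$
estimates, no conformal mapping and no vorticity equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the effect of a very small obstacle on a two-dimensional fluid of viscosity $\nu$.
The obstacle is $\vare\Omega$, where $\Omega$ is a fixed smooth simply connected bounded domain. The initial velocity
has a fixed vorticity $\omega_0$, smooth and compactly supported away from the origin, and a fixed circulation $\gamma$
around the obstacle. Let $u^\vare$ be the resulting Navier-Stokes flow, with the no-slip condition.
D.~Iftimie, M.~C.~Lopes Filho and H.~J.~Nussenzveig Lopes proved in \cite{ILN06} that, when $|\gamma|/\nu$ is small, the family
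$u^\vare$ is locally precompact in $L^2$, and that its limits as $\vare\to0$ solve the Navier-Stokes equations in $\real^2$
with initial vorticity $\omega_0+\gamma\delta$. For an ideal fluid, by contrast, the Dirac mass remains in the limit
equation for all time \cite{ILN03}. Our aim is to prove the viscous result by elementary means.

The difficulty is that the initial energy near the obstacle is of order $\gamma^2|\log\vare|$. In \cite{ILN06} it is overcome
by $L^p$--$L^q$ and Lorentz space estimates for the Stokes semigroup in an exterior domain, together with Kato-type norms.
The initial data are analyzed by conformal mapping, and compactness is obtained from the vorticity equation.

A more direct approach is to subtract from $u^\vare$ an explicit flow containing a truncated Lamb-Oseen vortex.
Take $\nu=1$. The energy inequality for the remainder $w$ then contains the term
$\gamma^2\int\|w\|_{L^2}^2\,(t+\vare^2)^{-1}dt$, and Gronwall's lemma loses a power of $\vare$. Our observation is that this
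term is controlled by the dissipation. Let $\|\cdot\|_*$ be the norm dual to $\|\nabla\cdot\|_{L^2}$ on divergence-free fields
satisfying the no-slip condition. If $w(0)=0$, then Hardy's inequality gives
\begin{equation}\label{idea}
\int_0^T\frac{\|w\|_{L^2}^2}{t}\,dt\le\int_0^T\|\nabla w\|_{L^2}\frac{\|w\|_*}{t}\,dt
\le2\Big(\int_0^T\|\nabla w\|_{L^2}^2\,dt\int_0^T\|\partial_tw\|_*^2\,dt\Big)^{1/2},
\end{equation}
and $\|\partial_tw\|_*$ can be read off from the equation. For small $\gamma$ the bad term is therefore absorbed.
The same computation gives compactness, and it also shows that the limit is unique.

The closest earlier work, apart from \cite{ILN06}, is that of T.~Gallay and Y.~Maekawa \cite{GM} on large-time behavior
outside a fixed obstacle, a problem which corresponds by scaling to the case $\omega_0=0$; see also \cite{IKL}. The truncated
vortex and the estimate of its residual come from \cite{GM}. That paper also uses a norm of negative order, together with
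a logarithmic energy estimate and semigroup bounds. Energy estimates around a rough background flow go back to
C.~Calder\'on \cite{Calderon} and, in two dimensions, to I.~Gallagher and F.~Planchon \cite{GP}. C.~Lacave \cite{Lacave} used
the energy method for an obstacle shrinking to a curve, where the local energy stays bounded. Truncation of the stream
function is a standard device for small obstacles \cite{ILN06,IK}, as is compactness by time translations \cite{Simon}.
Inequality \eqref{idea} is itself classical in substance: it expresses the weighted integrability in the space
$H^{1/2}_{00}$ of J.-L.~Lions and E.~Magenes \cite[Ch.~1, \S11]{LM}. What we contribute is its use in this problem.

The paper is organized as follows. Section 2 contains the linear estimate behind \eqref{idea}. In Section 3 we state the problem
and construct the comparison flow. Section 4 gives the uniform bounds and Section 5 the compactness. The main theorem is
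stated and proved in Section 6, and Section 7 contains some final comments.

We end with the notation. We write $x^\perp=(-x_2,x_1)$ and $B_r=\{|x|<r\}$. Vector fields defined outside the obstacle
are extended by zero without change of name. The norm and the inner product of $L^2(\real^2)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$. We set $(a\otimes b)_{ij}=a_ib_j$ and $(\nabla a)_{ij}=\partial_ja_i$; matrices carry the Euclidean norm, and their
divergence is taken row by row. Constants $C$ depend only on $\Omega$. Constants $M$ may also depend on $\omega_0$ and
$\gamma$, and constants $M_T$ on a time $T$ as well. None of them depends on $\vare$.

\section{A weighted estimate for the Stokes system}

In this section we prove the one linear estimate that we need. Let $\Omega$ be the interior of a smooth Jordan curve $\Gamma$.
Rescaling $\vare$ by a fixed factor, we may assume that $\overline\Omega\subset B_1$. Set $\Pi_\vare=\real^2\setminus\vare\overline\Omega$ for
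$\vare>0$, and $\Pi_0=\real^2$.

For $\vare\ge0$, let $\mathcal D_\vare$ be the space of divergence-free fields in $C_c^\infty(\Pi_\vare)$, and let $X_\vare$ and $V_\vare$ be its
closures in $L^2$ and in $H^1$. Recall that $X_\vare$ consists of the divergence-free $L^2$ fields tangent to the boundary,
and that it is orthogonal to $L^2$ gradients. For $g\in V_\vare'$ put
\[
\|g\|_*=\sup\{\langle g,\Phi\rangle:\ \Phi\in V_\vare,\ \|\nabla\Phi\|\le1\}\in[0,\infty].
\]
Thus $\|\dive G\|_*\le\|G\|$ for a matrix field $G$. For $z\in V_\vare$ we have
\begin{equation}\label{interp}
\|z\|^2\le\|z\|_*\|\nabla z\|,\qquad\|z\|_{L^4}^2\le\sqrt2\,\|z\|\,\|\nabla z\|.
\end{equation}
The first inequality follows from the definition, and the second is Ladyzhenskaya's \cite[Lemma III.3.3]{Temam}.
If $\vare>0$, a field $\Phi\in V_\vare$ vanishes on $\vare\Omega$, so Poincar\'e's inequality and scaling give
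$\|\Phi\|_{L^2(B_{2\vare})}\le C\vare\|\nabla\Phi\|$. Hence
\begin{equation}\label{poinc}
\|h\|_*\le C\vare\|h\|\qquad\text{if $h\in L^2$ vanishes outside $B_{2\vare}$.}
\end{equation}
We also recall from \cite[Lemma III.1.2]{Temam} that if $z\in L^2(0,T;V_\vare)$ and $\partial_tz\in L^2(0,T;V_\vare')$, then
$z\in C([0,T];X_\vare)$ and $\frac{d}{dt}\|z\|^2=2\langle\partial_tz,z\rangle$.

Our estimates are expressed in the norm
\[
N^\vare_T(z)=\max\Big\{\sup_{0\le t\le T}\|z(t)\|,\ \Big(\int_0^T\|\nabla z\|^2\,dt\Big)^{1/2},\
\Big(\int_0^T\frac{\|z\|^2}{t+\vare^2}\,dt\Big)^{1/2}\Big\}.
\]

\begin{proposition}\label{stokes}
Let $\vare\ge0$ and $a\ge0$. Suppose that $z\in L^2(0,T;V_\vare)$ and $g\in L^2(0,T;V_\vare')$ satisfy
\[
\langle\partial_tz,\Phi\rangle+(\nabla z,\nabla\Phi)=\langle g,\Phi\rangle\qquad\text{for all }\Phi\in V_\vare,
\]
and that $\|z(0)\|\le a$, $\|z(0)\|_*\le\vare a$ and $\int_0^T\|g\|_*^2\,dt\le a^2$. Then $N^\vare_T(z)\le3a$.
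\end{proposition}

\begin{proof}
Taking $\Phi=z$ gives $\frac{d}{dt}\|z\|^2+\|\nabla z\|^2\le\|g\|_*^2$. So the first two entries of $N^\vare_T(z)$ are at most
$\sqrt2\,a$. By the equation, $\|\partial_tz\|_*\le\|\nabla z\|+\|g\|_*$, and the norm of this function in $L^2(0,T)$ is at most
$(1+\sqrt2)a$. Now
\[
\frac{\|z(t)\|_*}{t+\vare^2}\le\frac{\vare a}{t+\vare^2}+\frac1t\int_0^t\|\partial_tz(s)\|_*\,ds.
\]
The first term on the right has norm at most $a$ in $L^2(0,T)$. The second has norm at most $2(1+\sqrt2)a$, by Hardy's
inequality $\|t^{-1}\int_0^tf\|_{L^2(0,T)}\le2\|f\|_{L^2(0,T)}$. Using \eqref{interp} and the Cauchy-Schwarz inequality, we obtain
\[
\int_0^T\frac{\|z\|^2}{t+\vare^2}\,dt\le\int_0^T\|\nabla z\|\,\frac{\|z\|_*}{t+\vare^2}\,dt\le\sqrt2\,(3+2\sqrt2)\,a^2\le9a^2.\qedhere
\]
\end{proof}

\section{The small obstacle and the comparison flow}

We now state the problem and write its solution as an explicit field plus a remainder of finite energy.

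Fix $\omega_0\in C_c^\infty(\real^2\setminus\{0\})$ and $\gamma\in\real$. We only consider $\vare\le1$ so small that $\omega_0=0$ in $B_{2\vare}$. Let $u_0^\vare$ be
the smooth divergence-free field on $\overline\Pi_\vare$ which has curl $\omega_0$, is tangent to $\vare\Gamma$, has circulation $\gamma$
around $\vare\Gamma$, and tends to zero at infinity. This is the initial velocity of \cite{ILN06}. Let $u^\vare$ solve
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_tu^\vare+\dive(u^\vare\otimes u^\vare)-\nu\Delta u^\vare=-\nabla p^\vare,\quad\dive u^\vare=0&\text{in }(0,\infty)\times\Pi_\vare,\\
u^\vare=0&\text{on }(0,\infty)\times\vare\Gamma,\\
u^\vare(0,\cdot)=u_0^\vare&\text{in }\Pi_\vare,
\end{array}\right.
\end{equation}
with $u^\vare$ vanishing at infinity; the solution class is specified at the end of this section. The substitution
$u^\vare\mapsto\nu^{-1}u^\vare(t/\nu,x)$ replaces $(\nu,\omega_0,\gamma)$ by $(1,\omega_0/\nu,\gamma/\nu)$. We therefore take $\nu=1$ in all proofs.

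Introduce the point vortex, the regular part of the data and the Lamb-Oseen vortex:
\[
H(x)=\frac{x^\perp}{2\pi|x|^2},\qquad v=H*\omega_0,\qquad\Theta(t,x)=\big(1-e^{-|x|^2/4t}\big)H(x).
\]
The field $v$ is smooth, with $|v|\le M(1+|x|)^{-1}$ and $|\nabla v|\le M(1+|x|)^{-2}$. The field $\Theta$ solves the heat equation
with $\Theta(0,\cdot)=H$. Since $\Theta(t,x)=t^{-1/2}\Theta(1,x/\sqrt t)$, we have
\begin{equation}\label{oseen}
|\Theta|\le\frac{C|x|}{t+|x|^2},\qquad|\nabla\Theta|\le\frac{C}{t+|x|^2},\qquad\|\Theta(t)\|_{L^4}\le Ct^{-1/4}.
\end{equation}

Fix a smooth radial function $\eta$ with values in $[0,1]$, equal to $0$ in $B_1$ and to $1$ outside $B_2$, and let
$\eta^\vare(x)=\eta(x/\vare)$. Given a smooth divergence-free field $\Phi\in W^{1,\infty}(\real^2)$, write $\Phi=\nabla^\perp\psi$ with
$\psi(0)=0$, and set $R^\vare\Phi=\nabla^\perp(\eta^\vare\psi)$. This field is divergence-free, vanishes in $B_\vare$ and equals $\Phi$ outside
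$B_{2\vare}$. Since $|\psi(x)|\le|x|\,\|\Phi\|_{L^\infty}$,
\begin{equation}\label{cut}
|R^\vare\Phi-\Phi|+\vare|\nabla(R^\vare\Phi-\Phi)|\le C\|\Phi\|_{W^{1,\infty}}\,\mathbf 1_{B_{2\vare}}.
\end{equation}

The comparison flow is
\[
U^\vare=\gamma\Theta^\vare+v^\vare,\qquad\text{where}\quad\Theta^\vare=\eta^\vare\Theta,\quad v^\vare=R^\vare v.
\]
It is divergence-free and vanishes near the obstacle. We include the case $\vare=0$ by setting $\eta^0=1$ and $v^0=v$.
The field $\dive(\Theta^\vare\otimes\Theta^\vare)=-|\Theta^\vare|^2x/|x|^2$ is the gradient of a radial function. Therefore, for $t>0$ and up to a gradient,
\begin{equation}\label{residual}
\partial_tU^\vare+\dive(U^\vare\otimes U^\vare)-\Delta U^\vare=\gamma r^\vare+\dive F^\vare,
\end{equation}
where
\begin{align*}
r^\vare&=-\Theta\,\Delta\eta^\vare-2(\nabla\eta^\vare\cdot\nabla)\Theta,\\
F^\vare&=\gamma\,\Theta^\vare\otimes v^\vare+\gamma\,v^\vare\otimes\Theta^\vare+v^\vare\otimes v^\vare-\nabla v^\vare.
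\end{align*}
Outside $B_{2\vare}$ we have $U^\vare=U^0$, $F^\vare=F^0$ and $r^\vare=r^0=0$.

\begin{lemma}\label{comp}
For $\vare\ge0$ and $t>0$,
\[
\|U^\vare(t)\|_{L^\infty}\le\frac{C|\gamma|}{\sqrt{t+\vare^2}}+M,\qquad
\|r^\vare(t)\|_*\le\frac{C\vare}{t+\vare^2},\qquad
\|F^\vare(t)\|\le M(1+t^{-1/4}).
\]
\end{lemma}

\begin{proof}
By \eqref{cut}, $\|v^\vare\|_{L^\infty}+\|v^\vare\|_{L^4}+\|\nabla v^\vare\|\le M$. The first and third bounds now follow from \eqref{oseen}, because
$\Theta^\vare$ vanishes for $|x|<\vare$. For $\vare>0$, the field $r^\vare$ is supported in $\{\vare\le|x|\le2\vare\}$, where \eqref{oseen} gives
$|r^\vare|\le C\vare^{-1}(t+\vare^2)^{-1}$. Thus $\|r^\vare(t)\|\le C(t+\vare^2)^{-1}$, and \eqref{poinc} gives the second bound.
\end{proof}

Next we show that the initial error $w_0^\vare=u_0^\vare-U^\vare(0)$ is the projection of a field concentrated near the obstacle.

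\begin{lemma}\label{data}
For $\vare>0$, the field $w_0^\vare$ is the orthogonal projection onto $X_\vare$ of a field $h^\vare$ which vanishes outside $B_{2\vare}$
and satisfies $\|h^\vare\|\le C|\gamma|+M\vare$. Consequently
\[
\|w_0^\vare\|+\vare^{-1}\|w_0^\vare\|_*\le C|\gamma|+M\vare.
\]
\end{lemma}

\begin{proof}
Fix a smooth curl-free field $\widetilde H$ on $\overline\Pi_1$ which equals $H$ outside $B_1$. If $0\in\Omega$ we take $\widetilde H=H$. In general we pull
back the closed form $H\cdot dx$ by a diffeomorphism of the plane which is the identity outside $B_1$ and maps a point of $\Omega$ to $0$.

In $\Pi_\vare$, the field $b^\vare=v+\gamma\vare^{-1}\widetilde H(\cdot/\vare)$ has the same curl and the same circulation as $u_0^\vare$. Hence
$u_0^\vare-b^\vare=\nabla q$ for some function $q$. For $|x|>\vare$ this function is harmonic, and $\nabla q$ tends to zero at infinity and has no flux
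through large circles. So $\nabla q=O(|x|^{-2})$, and $\nabla q\in L^2(\Pi_\vare)$. Thus $w_0^\vare=h^\vare+\nabla q$ in $\Pi_\vare$, with
\[
h^\vare=b^\vare-U^\vare(0)=(v-R^\vare v)+\gamma\vare^{-1}(\widetilde H-\eta H)(\cdot/\vare).
\]
By \eqref{cut} and scaling, $h^\vare$ has the stated support and norm. The field $w_0^\vare$ is square integrable, divergence-free and tangent to the
boundary. It therefore lies in $X_\vare$ and is the projection of $h^\vare$. In particular $\|w_0^\vare\|\le\|h^\vare\|$ and
$\|w_0^\vare\|_*=\|h^\vare\|_*$, and we conclude by \eqref{poinc}.
\end{proof}

Set $w^\vare=u^\vare-U^\vare$ and $f^\vare=-\gamma r^\vare-\dive F^\vare$. By \eqref{residual}, problem \eqref{NS} says that $w^\vare(0)=w_0^\vare$ and
that, for all $\Phi\in V_\vare$,
\begin{equation}\label{weq}
\langle\partial_tw^\vare,\Phi\rangle+(\nabla w^\vare,\nabla\Phi)
=(w^\vare\otimes w^\vare+U^\vare\otimes w^\vare+w^\vare\otimes U^\vare,\nabla\Phi)+\langle f^\vare,\Phi\rangle.
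\end{equation}
For fixed $\vare>0$ the field $U^\vare$ is bounded, $f^\vare\in L^2_{\loc}([0,\infty);V_\vare')$ and $w_0^\vare\in X_\vare$. The classical
two-dimensional theory then gives exactly one solution
\begin{equation}\label{class}
w^\vare\in C([0,\infty);X_\vare)\cap L^2_{\loc}([0,\infty);V_\vare);
\end{equation}
see \cite[Ch.~III]{Temam}, and \cite[\S\S3--4]{GM} for perturbations of a truncated vortex. This defines $u^\vare$.

\begin{remark}
{\em In \cite{ILN06}, $u^\vare$ is the global solution of Kozono and Yamazaki \cite{KY}. It is the same solution. Indeed, since
$u_0^\vare\in L^4$, theirs is a mild solution in $C([0,\infty);L^4)$, so that $u^\vare\otimes u^\vare\in L^2_{\loc}([0,\infty);L^2)$. Then
$u^\vare-U^\vare$ solves a linear Stokes problem with initial value in $X_\vare$ and force in $L^2_{\loc}([0,\infty);V_\vare')$. That problem has a solution in
the class \eqref{class}, by \cite[Theorem III.1.1]{Temam}, and the two coincide because the Stokes problem is well posed in $L^4$ \cite{BV}.
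These facts concern a fixed $\vare$, and no estimate is taken from them.}
\end{remark}

\section{Initial-layer and global-in-time estimates}

Here we bound $w^\vare$ independently of $\vare$, first on a short time interval and then on any bounded one.

Let $0<T\le1$. Since $\int_0^\infty\vare^2(t+\vare^2)^{-2}dt=1$, Lemmas \ref{comp} and \ref{data} show that each of the quantities
\begin{equation}\label{four}
\|w_0^\vare\|,\qquad\frac{\|w_0^\vare\|_*}{\vare},\qquad\Big(\int_0^T\|f^\vare\|_*^2\,dt\Big)^{1/2},\qquad
\sup_{0<t\le T}\sqrt{t+\vare^2}\,\|U^\vare(t)\|_{L^\infty}
\end{equation}
is at most $C_1|\gamma|+M(\vare+T^{1/4})$, where $C_1$ depends only on $\Omega$. Put
\[
\kappa=\frac1{100},\qquad\gamma_0=\frac{\kappa}{2C_1},
\]
and assume from now on that $|\gamma|\le\gamma_0$. We can then fix $T_0>0$ and $\vare_0>0$ such that the quantities \eqref{four} are at most $\kappa$
for $T\le T_0$ and $0<\vare\le\vare_0$. The bound on the last one also holds for $\vare=0$. Together with \eqref{interp}, it gives
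\begin{equation}\label{bilin}
\begin{aligned}
\|y\otimes z\|_{L^2((0,T)\times\real^2)}&\le\sqrt2\,N^\vare_T(y)\,N^\vare_T(z),\\
\|U^\vare\otimes z+z\otimes U^\vare\|_{L^2((0,T)\times\real^2)}&\le2\kappa\,N^\vare_T(z),
\end{aligned}
\end{equation}
for $T\le T_0$, $0\le\vare\le\vare_0$ and $y,z\in L^2(0,T;V_\vare)$.

\begin{lemma}\label{layer}
For $0<\vare\le\vare_0$ we have $N^\vare_{T_0}(w^\vare)\le4\kappa$.
\end{lemma}

\begin{proof}
The function $N(T)=N^\vare_T(w^\vare)$ is continuous by \eqref{class}, and $N(0)\le\kappa$. Apply Proposition \ref{stokes} to \eqref{weq}, and use
\eqref{bilin}. For $T\le T_0$ we get
\[
N(T)\le3\big(\kappa+2\kappa N(T)+\sqrt2\,N(T)^2\big).
\]
If $N(T)=4\kappa$, the right-hand side equals $3\kappa\big(1+(8+16\sqrt2)\kappa\big)$, which is less than $4\kappa$. So $N$ never reaches the value
$4\kappa$ on $[0,T_0]$.
\end{proof}

\begin{lemma}\label{global}
For every $T>0$ and $0<\vare\le\vare_0$,
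\[
\sup_{0\le t\le T}\|w^\vare(t)\|^2+\int_0^T\Big(\|\nabla w^\vare\|^2+\frac{\|w^\vare\|^2}{t+\vare^2}+\|\partial_tw^\vare\|_*^2\Big)\,dt\le M_T.
\]
\end{lemma}

\begin{proof}
Take $\Phi=w^\vare$ in \eqref{weq}. The cubic term vanishes, and so
\[
\frac{d}{dt}\|w^\vare\|^2+\|\nabla w^\vare\|^2\le\big(2\|U^\vare\|_{L^\infty}\|w^\vare\|+\|f^\vare\|_*\big)^2.
\]
For $t\ge T_0$, Lemma \ref{comp} gives $\|U^\vare\|_{L^\infty}+\|f^\vare\|_*\le M$. Lemma \ref{layer} on $[0,T_0]$ and Gronwall's lemma on $[T_0,T]$
thus bound all the terms except the last. Finally, \eqref{weq} and \eqref{interp} imply
\[
\|\partial_tw^\vare\|_*\le\big(1+\sqrt2\,\|w^\vare\|\big)\|\nabla w^\vare\|+2\|U^\vare\|_{L^\infty}\|w^\vare\|+\|f^\vare\|_*.
\]
The right-hand side is bounded in $L^2(0,T)$, by Lemma \ref{comp} and the bounds just obtained.
\end{proof}

\section{Compactness in space-time}

The norm $\|\cdot\|_*$ depends on $\vare$, but the first inequality in \eqref{interp} turns Lemma \ref{global} into a modulus of continuity in a fixed space.

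\begin{proposition}\label{compact}
The family $\{w^\vare\}_{0<\vare\le\vare_0}$ is precompact in $L^2_{\loc}([0,\infty)\times\real^2)$.
\end{proposition}

\begin{proof}
For $0<\tau<T$, inequality \eqref{interp} and Lemma \ref{global} give
\begin{align*}
\int_0^{T-\tau}\|w^\vare(t+\tau)-w^\vare(t)\|^2\,dt
&\le\int_0^{T-\tau}\|\nabla w^\vare(t+\tau)-\nabla w^\vare(t)\|\int_t^{t+\tau}\|\partial_tw^\vare\|_*\,ds\,dt\\
&\le2\tau\Big(\int_0^T\|\nabla w^\vare\|^2\,dt\int_0^T\|\partial_tw^\vare\|_*^2\,dt\Big)^{1/2}\le M_T\,\tau.
\end{align*}
The integral of $\|w^\vare\|^2$ over $(0,\tau)$ or $(T-\tau,T)$ is also at most $M_T\tau$. For translations in space we have
$\int_0^T\|w^\vare(t,\cdot+y)-w^\vare(t)\|^2dt\le M_T|y|^2$, by the gradient bound. The Kolmogorov-Riesz criterion therefore applies
to $\mathbf 1_{(0,T)}w^\vare$ on every bounded subset of $\real\times\real^2$.
\end{proof}

\section{Passing to the limit}

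We can now prove the main result. The notion of solution is the one used in \cite{ILN06}.

\begin{definition}\label{weak}
A field $u\in L^2_{\loc}((0,\infty)\times\real^2)\cap C([0,\infty);\mathcal D'(\real^2))$ is a weak solution of the Navier-Stokes equations in
$\real^2$ with initial velocity $u_0$ if $u(0)=u_0$, $\dive u(t)=0$ for all $t\ge0$, and
\[
\int_0^\infty\!\!\int_{\real^2}\big(u\cdot\partial_t\Psi+[(u\cdot\nabla)\Psi]\cdot u+\nu\,u\cdot\Delta\Psi\big)\,dx\,dt=0
\]
for every divergence-free $\Psi\in C_c^\infty((0,\infty)\times\real^2)$.
\end{definition}

\begin{theorem}\label{main}
There exists $\gamma_0>0$, depending only on $\Omega$, with the following property. Let $\nu>0$, $\omega_0\in C_c^\infty(\real^2\setminus\{0\})$ and
$|\gamma|\le\gamma_0\nu$. As $\vare\to0$, the solutions $u^\vare$ of \eqref{NS}, extended by zero, converge in $L^2_{\loc}([0,\infty)\times\real^2)$
to a weak solution $u$ of the Navier-Stokes equations in $\real^2$ with initial velocity
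\[
u_0=H*\omega_0+\gamma H.
\]
Moreover, $w(t)=u(t)-H*\omega_0-\gamma\Theta(\nu t)$ belongs to $C([0,\infty);L^2)\cap L^2_{\loc}([0,\infty);H^1)$, and $w(0)=0$.
\end{theorem}

In particular, strong limits of $u^\vare$ in $L^2_{\loc}((0,\infty)\times\real^2)$ exist, and each is a weak solution with initial velocity $u_0$. This is the main
theorem of \cite[\S10]{ILN06}, where the smallness of $|\gamma|/\nu$ is a standing hypothesis from \S6 onward.

\begin{proof}
Recall that we may take $\nu=1$. By \eqref{oseen}, $|\Theta|^2\le C(t+|x|^2)^{-1}$, which is locally integrable on $[0,\infty)\times\real^2$. Dominated convergence and
\eqref{cut} then show that $U^\vare\to U^0$ in $L^2_{\loc}([0,\infty)\times\real^2)$. It remains to study $w^\vare$.

By Lemma \ref{global} and Proposition \ref{compact}, every sequence $\vare\to0$ has a subsequence along which $w^\vare$ converges to some $w$
in $L^2_{\loc}([0,\infty)\times\real^2)$, almost everywhere, and weakly in $L^2(0,T;V_0)$ for all $T$. By Fatou's lemma and weak lower semicontinuity,
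\begin{equation}\label{limbound}
N^0_{T_0}(w)\le4\kappa,\qquad N^0_T(w)<\infty\quad\text{for all }T,
\end{equation}
where for the moment the supremum in time is an essential one. From \eqref{limbound}, \eqref{interp} and Lemma \ref{comp}, the matrix field
\[
G=w\otimes w+U^0\otimes w+w\otimes U^0+F^0-\nabla w
\]
belongs to $L^2((0,T)\times\real^2)$ for all $T$.

We first claim that
\begin{equation}\label{limeq}
-\int_0^\infty\theta'(t)\,(w,\Phi)\,dt=\int_0^\infty\theta(t)\,(G,\nabla\Phi)\,dt
\end{equation}
for all $\theta\in C_c^\infty([0,\infty))$ and $\Phi\in\mathcal D_0$. Suppose to begin with that $\Phi$ vanishes near the origin. For small $\vare$ we have
$\Phi\in\mathcal D_\vare$, and $(w_0^\vare,\Phi)=(h^\vare,\Phi)=0$ by Lemma \ref{data}. On the support of $\Phi$ we have $r^\vare=0$, while $U^\vare=U^0$ and
$F^\vare=F^0$ are bounded. So \eqref{weq}, multiplied by $\theta$ and integrated in time, is exactly \eqref{limeq} with $w^\vare$ in place of $w$.
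The quadratic term passes to the limit by strong convergence, and the others by weak convergence.

For a general $\Phi\in\mathcal D_0$, apply this to $R^\delta\Phi$, which lies in $\mathcal D_0$ and vanishes in $B_\delta$. By \eqref{cut}, the difference
$R^\delta\Phi-\Phi$ is bounded in $H^1$ and vanishes outside $B_{2\delta}$. The errors in \eqref{limeq} are therefore bounded by a constant times
the norms of $w$ and $G$ in $L^2(\operatorname{supp}\theta\times B_{2\delta})$. These tend to zero with $\delta$, which proves the claim.

Identity \eqref{limeq} says that $\partial_tw=-\dive G$ in $L^2_{\loc}([0,\infty);V_0')$. Hence $w\in C([0,\infty);X_0)$, and, as $\theta(0)$ is arbitrary,
$w(0)=0$. Set $u=U^0+w$. Test the equation for $w$ and equation \eqref{residual}, with $\vare=0$, against $\Psi$, and add. The terms in $F^0$
cancel and we obtain the identity in Definition \ref{weak}. The field $u$ is divergence-free. By dominated convergence $U^0$ is continuous from
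$[0,\infty)$ to $L^1_{\loc}$, so the same is true of $u$, and $u(0)=v+\gamma H=u_0$.

Finally, we show that $w$ does not depend on the subsequence. If $w_1$ and $w_2$ are two limits, then $z=w_1-w_2$ solves the Stokes system
in the plane with $z(0)=0$ and force
\[
g=-\dive\big(z\otimes w_1+w_2\otimes z+U^0\otimes z+z\otimes U^0\big).
\]
Proposition \ref{stokes} with $\vare=0$, together with \eqref{bilin} and \eqref{limbound}, gives
\[
N^0_{T_0}(z)\le3(8\sqrt2+2)\kappa\,N^0_{T_0}(z)\le\tfrac12N^0_{T_0}(z).
\]
Thus $z=0$ on $[0,T_0]$. For $t\ge T_0$, the energy identity, \eqref{interp} and Young's inequality give
\[
\frac{d}{dt}\|z\|^2\le C\big(\|w_1\|_{L^4}^4+\|w_2\|_{L^4}^4+\|U^0\|_{L^\infty}^2\big)\|z\|^2.
\]
The coefficient is locally integrable on $[T_0,\infty)$, so $z=0$ for all time. Hence the whole family converges.
\end{proof}

\begin{remark}
{\em The further properties of the limit noted in \cite[\S10]{ILN06} also follow. The decomposition $u=U^0+w$ and the Gagliardo-Nirenberg inequality give
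$\nabla u\in L^2_{\loc}((0,\infty);L^2)$ and $u\in L^{2p/(p-2)}_{\loc}((0,\infty);L^p)$ for $2<p<\infty$. For $\nu=1$ and $t\le1$ we have
$\|w(t)\|_*\le\int_0^t\|G\|\,ds\le M\sqrt t$ and $\|\Theta(t)-H\|_{L^1}=\sqrt{\pi t}$. Therefore
$|\langle u(t)-u_0,\phi\rangle|\le M\sqrt t\,\|\phi\|_{H^2}$ for every test field $\phi$.}
\end{remark}

We compare throughout with the arXiv version of \cite{ILN06}, which states the theorem for subsequential limits and describes uniqueness as
expected. We have included the convergence of the whole family because it takes only a few lines, and we claim no priority for it. For uniqueness with
measures as initial vorticity, see \cite{GMO} and \cite{GG}; neither result is used here.

\section{Conclusions}

The shape of the obstacle entered the uniform estimates only through the Poincar\'e inequality \eqref{poinc} and the fixed field $\widetilde H$ of Lemma \ref{data}.
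Proposition \ref{stokes} holds with the same constant for every $\vare\ge0$, which is why it serves both for the bounds on $w^\vare$ and for the
uniqueness of the limit. The vorticity $\omega_0$ may be large: it affects $T_0$ and $\vare_0$, but not $\gamma_0$.

As in \cite{ILN06}, the circulation must be small. The argument needs this because $\sqrt t\,\|\Theta(t)\|_{L^\infty}$ is scale invariant, so that
the vortex cannot be made negligible by shortening the time interval. We do not treat large $|\gamma|/\nu$. Nor do we show that $\gamma_0$ can be chosen
independently of $\Omega$, as is the case for the large-time problem in \cite{GM}.

\end{document}
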